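\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{mixture}{Mixture space theorem}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\HH}{\mathbf{H}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\axiom}[2]{\par\smallskip\noindent\textbf{#1.} \textit{#2}\par\smallskip}

\title{Monotone Recursive Preferences and Translation Invariance: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marinacci, Principi, and Stanca characterize monotone recursive preferences under ambiguity by two translation invariant certainty equivalents, one ex-ante and one a step ahead, which satisfy generalized rectangularity. We give a short proof of their theorem in full. Only the ex-ante certainty equivalent has to be constructed, and a one-period comparison shows that it is translation invariant. The other certainty equivalent is a rescaled restriction of it and inherits its properties. The only representation result we invoke is the mixture space theorem. The proof also shows that the time separability axiom is redundant.
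\end{abstract}

\section{Introduction}

A household that does not know the law of its future income can assess a consumption plan in two ways. It can compute lifetime utility along every sequence of shocks and aggregate the results once, with an \textit{ex-ante} certainty equivalent $I_0$. Or it can proceed one date at a time, aggregating tomorrow's continuation values with a \textit{one-step-ahead} certainty equivalent $I_{+1}$. The first description displays its attitude toward ambiguity, and the second is the one used in dynamic programming.

\citet{mps}, henceforth MPS, prove that monotone recursive preferences have both descriptions. They also prove that $I_0$ and $I_{+1}$ commute with the addition of constants and obey a nonlinear law of iterated expectations. They call this law \textit{generalized rectangularity}, after the condition of \citet{esrec} for multiple priors.

This note gives a simpler proof of that result, stated below as Theorem~\ref{main}. MPS build the recursive representation first. They define $I_{+1}$ implicitly, and must then check separately that it is well defined, monotone, normalized, and translation invariant. We start from $I_0$ and define
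\begin{equation}\label{formula}
I_{+1}(\xi):=\frac{1}{\beta}\,I_0(\beta\xi),
\end{equation}
where $\beta$ is the discount factor and $\xi$ is a function of the first shock. None of those checks is then needed. Translation invariance has to be proved only for $I_0$, and by convexity only for small constants. A small constant can be paid out in a single period, so one comparison between two plans settles the matter.

\medskip
\noindent\textbf{Related literature}. The theorem is due to MPS, and the proof in their revised version is the simplest earlier one we know. We compare the two arguments in Section~\ref{sec:main}. The environment goes back to \citet{esiid} and \citet{strz}. \citet{bkl17} first derived translation invariance of the one-step-ahead certainty equivalent from monotonicity. They allow nonseparable preferences, rely on Lundberg's work on functional equations, and do not treat the ex-ante representation. Translation invariance is obtained from other conditions on timing in \citet{strz}, \citet{kochov}, and \citet{bkl19}.

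Our preliminary lemma, on discounting, is assembled from known ideas. Stationarity is combined with the uniqueness of affine utility as in \citet{epstein} and \citet{gp}. For streams of lotteries, \citet{anch} obtains exponential discounting from mixture independence with no separability axiom.

\section{Mathematical notation and framework}

Let $\mathbf{B}$ be a set of $[-1,1]$-valued functions on a common domain that contains every constant in $[-1,1]$. A map $I:\mathbf{B}\to\R$ is a \textit{certainty equivalent} if it is \textit{monotone} ($\xi\geq\varphi$ implies $I(\xi)\geq I(\varphi)$) and \textit{normalized} ($I(k)=k$ for constants $k\in[-1,1]$). It is \textit{translation invariant} if $I(\xi+k)=I(\xi)+k$ whenever $k\in\R$ and both $\xi$ and $\xi+k$ lie in $\mathbf{B}$.

\subsection{Framework}

The setting is that of MPS. Shocks are drawn from a nonempty finite set $S$, and $\Omega=S^\infty$. We write $(s,\omega)$ for the sequence that begins with $s\in S$ and continues with $\omega\in\Omega$. Outcomes form a compact metrizable space with at least two points. The set $X$ of Borel probability measures on it is convex, and is compact in the topology of weak convergence.

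A \textit{consumption plan} is a sequence $h=(h_t)_{t\geq0}$ of maps $h_t:\Omega\to X$ in which $h_t$ depends only on the first $t$ shocks. In particular, $h_0\in X$. The set $\HH$ of plans carries pointwise mixtures and the product topology. The deterministic plans form the compact convex subset $\DD=X^\infty$. Along the path $\omega$, the plan $h$ delivers the stream $h(\omega)=(h_t(\omega))_{t\geq0}\in\DD$.

For $x\in X$, $h\in\HH$, and $s\in S$, the \textit{concatenation} $(x,h)$, the \textit{conditional plan} $h^s$, and the \textit{continuation} $h^{s,1}$ are given by
$$
(x,h)(s',\omega)=(x,h(\omega)),\qquad h^s(s',\omega)=h(s,\omega),\qquad h^{s,1}_t(\omega)=h_{t+1}(s,\omega)
$$
for all $s'\in S$, $\omega\in\Omega$, and $t\geq 0$. Consequently,\footnote{We write out the re-indexing of shocks in the continuation, which the displayed formula in MPS leaves implicit. It is needed for $h^{s,1}$ to be a plan and for the identities \eqref{ids}, both of which they use.}
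\begin{equation}\label{ids}
(x,h)^{s,1}=h\qquad\text{and}\qquad h^s=(h_0,h^{s,1}).
\end{equation}
We write $h^1$ for the map $s\mapsto h^{s,1}$.

Given a continuous $u:X\to\R$ and $\beta\in(0,1)$, the lifetime utility of $h$ is the function $U(h)=\sum_{t\geq0}\beta^tu(h_t)$ on $\Omega$. It is constant when $h\in\DD$, and it satisfies
\begin{equation}\label{Ushift}
U(x,h)(s,\omega)=u(x)+\beta\,U(h)(\omega).
\end{equation}

\subsection{Preferences}

Let $\succsim$ be a binary relation on $\HH$. A function $V$ \textit{represents} it if $h\succsim g$ is equivalent to $V(h)\geq V(g)$.

\begin{definition}
An \textnormal{IID separable recursive representation} $(V,I_{+1},u,\beta)$ of $\succsim$ consists of a number $\beta\in(0,1)$, an affine continuous $u:X\to\R$ with $u(X)=[\beta-1,1-\beta]$, a certainty equivalent $I_{+1}:[-1,1]^S\to\R$, and a function $V:\HH\to\R$ that represents $\succsim$ and satisfies
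\begin{equation}\label{rec}
V(h)=u(h_0)+\beta I_{+1}(V\circ h^1)\qquad\text{for all }h\in\HH.
\end{equation}
\end{definition}

The range of $u$ is the normalization adopted by MPS, and it gives $U(\DD)=[-1,1]$. Since every plan is a continuation, \eqref{rec} presupposes that $V$ takes values in $[-1,1]$.

In the axioms below, unquantified symbols range over all $h,g\in\HH$, $d,d',d''\in\DD$, $x,y,x',y'\in X$, and $\alpha\in(0,1)$.

\axiom{State independent dynamic consistency (SIDC)}{If $h_0=g_0$ and $h^s\succsim g^s$ for every $s\in S$, then $h\succsim g$.}
\axiom{Stationarity (S)}{$h\succsim g\iff(x,h)\succsim(x,g)$.}
\axiom{Time separability (TS)}{$(x,y,d)\sim(x',y',d)\iff(x,y,d')\sim(x',y',d')$.}
\axiom{Weak order (WO)}{Completeness and transitivity hold.}
\axiom{Continuity (C)}{Every plan has closed weak upper and lower contour sets in $\HH$.}
\axiom{Nontriviality (NT)}{Some constant stream of lotteries is strictly preferred to another.}
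\axiom{Independence for deterministic prospects (IDP)}{If $d\sim d'$, then $\alpha d+(1-\alpha)d''\sim\alpha d'+(1-\alpha)d''$.}

\section{Monotonicity and recursive preferences}\label{sec:main}

The last axiom asks the decision maker to respect pathwise dominance.

\axiom{Monotonicity (M)}{If $h(\omega)\succsim g(\omega)$ for every $\omega\in\Omega$, then $h\succsim g$.}

\begin{theorem}[MPS, Theorem 1]\label{main}
For a binary relation $\succsim$ on $\HH$, statements (i) and (ii) are equivalent.
\begin{enumerate}
\item[(i)] Axioms WO, C, NT, IDP, SIDC, S, TS, and M hold.
\item[(ii)] There is an IID separable recursive representation $(V,I_{+1},u,\beta)$ of $\succsim$ in which $V$ is continuous and $I_{+1}$ is translation invariant, and there is a translation invariant certainty equivalent $I_0:U(\HH)\to\R$ such that $I_0\circ U$ represents $\succsim$.
\end{enumerate}
Every pair $(I_0,I_{+1})$ as in (ii) satisfies generalized rectangularity: for all $h\in\HH$,
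\begin{equation}\label{gr}
I_0\Big(\sum_{t\geq1}\beta^tu(h_t)\Big)=\beta I_{+1}\Big(s\mapsto\frac1\beta I_0\Big(\sum_{t\geq1}\beta^tu(h^s_t)\Big)\Big).
\end{equation}
\end{theorem}

The Appendix contains the complete proof. Its starting point is a utility $V$ that agrees with $U$ on $\DD$ and satisfies
\begin{equation}\label{Vshift}
V(x,h)=u(x)+\beta V(h)\qquad\text{for all }x\in X,\ h\in\HH.
\end{equation}
Monotonicity then says that $V=I_0\circ U$ for a certainty equivalent $I_0$. The rest comes from two indifferences.

First, let $g$ yield $k$ more lifetime utility than $h$ on every path, with $k$ small. Receiving $\beta k$ today and then $h$ is, path by path, exactly as good as receiving $0$ today and then $g$. So the two plans are indifferent, and \eqref{Vshift} turns this into translation invariance.

Second, by dynamic consistency, $h$ is indifferent to the plan that replaces each continuation by a sure stream of equal value. That plan has lifetime utility $u(h_0)+\beta\,V\circ h^1$, a function of the first shock. Applying $I_0$ and pulling out the constant gives the recursion \eqref{rec}, with $I_{+1}$ as in \eqref{formula}.

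This argument uses SIDC only for the second indifference, and it never uses TS. It therefore also yields the following.

\begin{corollary}\label{cor}
Under WO, C, NT, IDP, S, and M alone, $\succsim$ satisfies TS and has a representation $I_0\circ U$ in which $I_0$ is a translation invariant certainty equivalent.
\end{corollary}

\noindent\textbf{Relationship with the literature}. MPS quote discounted utility on $\DD$ as a standard result. They then develop a calculus of deterministic prefixes of arbitrary length (their Lemma~2) and apply it twice to compare plans up to two additive constants. The first application shows that $I_{+1}$ is well defined, as part of a separate construction of the recursive representation (their Proposition~3). The second, followed by an extension to all bounded measurable functions (their Lemma~1), gives translation invariance of $I_0$. Translation invariance of $I_{+1}$ is deduced last, from \eqref{gr}.

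The two indifferences above replace the prefix calculus, both comparison arguments, the extension, the separate construction of $I_{+1}$, and the final deduction. We also derive discounted utility instead of quoting it.

We owe several ingredients to MPS. These are the definition of $I_0$, the idea of offsetting a constant by earlier consumption, and the short passage from \eqref{rec} to \eqref{gr}. Identity \eqref{formula} also appears in their proof, at the very end, as a consequence of \eqref{gr}. Most of the simplification comes from taking it as the definition. The reduction of a translation to small ones is a standard device.

\section{Concluding remarks}

The proof separates the roles of the axioms. Given the basic requirements WO, C, NT, and IDP, monotonicity and stationarity already force translation invariance, which is the source of constant absolute ambiguity aversion in MPS. Dynamic consistency adds that the values of $I_0$ on functions of the first shock suffice to evaluate every plan recursively.

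\section*{Appendix}

We use one classical result (\citealp{hm}; see also \citealp[Chapter~2]{fishburn}).

\begin{mixture}
Let $\succsim$ be a complete and transitive relation on a convex set. Suppose that, for all elements $a,b,c$, the sets $\{\alpha\in[0,1]:\alpha a+(1-\alpha)b\succsim c\}$ and $\{\alpha\in[0,1]:c\succsim\alpha a+(1-\alpha)b\}$ are closed, and that $a\sim b$ implies $\frac12a+\frac12c\sim\frac12b+\frac12c$. Then $\succsim$ has an affine representation, unique up to a positive affine transformation.
\end{mixture}

Under WO, C, and IDP the theorem applies to $\DD$, because mixtures depend continuously on $\alpha$.

\begin{lemma}\label{lem}
Assume WO, C, NT, IDP, S, and M. Then $\succsim$ has a continuous representation $V:\HH\to[-1,1]$ that satisfies \eqref{Vshift} for some $\beta\in(0,1)$ and some affine continuous $u$ with $u(X)=[\beta-1,1-\beta]$.
\end{lemma}

\begin{proof}
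By WO and C, the compact set $\DD$ has a best element $d^*$ and a worst element $d_*$, and $d^*\succ d_*$ by NT. Let $V$ be the affine representation on $\DD$ with $V(d^*)=1$ and $V(d_*)=-1$, so that $V(\DD)=[-1,1]$.

For $h\in\HH$, axiom M gives $d^*\succsim h\succsim d_*$. The sets $\{d\in\DD:d\succsim h\}$ and $\{d\in\DD:h\succsim d\}$ are thus nonempty and closed, and they cover the connected set $\DD$. Hence $h\sim d$ for some $d\in\DD$, and we put $V(h)=V(d)$. The extended $V$ represents $\succsim$. It is continuous because, for $r\in[-1,1]$, the sets $\{V\geq r\}$ and $\{V\leq r\}$ are contour sets.

Fix $z\in X$. By S, the map $d\mapsto V(z,d)$ is another affine representation on $\DD$, so it equals $\beta V$ plus a constant for some $\beta>0$. Since $\frac12(x,d)+\frac12(z,d_*)=\frac12(x,d_*)+\frac12(z,d)$, affinity gives
$$
V(x,d)-V(x,d_*)=V(z,d)-V(z,d_*)=\beta V(d)+\beta.
$$
This is \eqref{Vshift} on $\DD$, with the affine continuous function $u(x):=V(x,d_*)+\beta$. It extends to $\HH$ because, by S, $h\sim d$ implies $(x,h)\sim(x,d)$.

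Placing $n$ copies of $z$ before $d^*$ and before $d_*$ gives two streams whose values differ by $2\beta^n$. Both converge to $(z,z,\ldots)$, so continuity forces $\beta<1$. Finally, $(x,d)$ ranges over all of $\DD$, so \eqref{Vshift} gives $\max u+\beta=1$ and $\min u-\beta=-1$. As $u$ is affine, $u(X)=[\beta-1,1-\beta]$.
\end{proof}

\subsection*{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

Both directions use the following remark. If a bounded $V$ satisfies \eqref{Vshift} with $\beta\in(0,1)$, then $V(d)=\sum_{t<n}\beta^tu(d_t)+\beta^nV(d_n,d_{n+1},\ldots)$ for all $d\in\DD$ and $n\geq1$. Letting $n\to\infty$ gives
\begin{equation}\label{VU}
V=U\quad\text{on }\DD.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
$[(i)\Rightarrow(ii)]$. Take $V,u,\beta$ from Lemma~\ref{lem}. By \eqref{VU}, axiom M says that $U(h)\geq U(g)$ implies $V(h)\geq V(g)$. Therefore
$$
I_0(U(h)):=V(h)
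$$
is a well defined monotone functional on $U(\HH)$. It is normalized by \eqref{VU}, and $I_0\circ U=V$ represents $\succsim$.

\begin{claim}\label{c1}
$I_0(\xi+k)=I_0(\xi)+k$ whenever $k\in\R$ and $\xi,\xi+k\in U(\HH)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c1}]
Since $u$ is affine, $U(\HH)$ is convex and contains $\xi+jk/n$ for $j=0,\ldots,n$. Taking $n$ large and adding up the $n$ steps, we see that it suffices to treat the case $\beta|k|\leq1-\beta$. Write $\xi=U(h)$ and $\xi+k=U(g)$, and choose $x,y\in X$ with $u(x)=\beta k$ and $u(y)=0$. By \eqref{Ushift}, $U(x,h)=U(y,g)$, and so $V(x,h)=V(y,g)$. By \eqref{Vshift}, this reads $\beta k+\beta I_0(\xi)=\beta I_0(\xi+k)$.
\end{proof}

\begin{claim}\label{c2}
Formula \eqref{formula} defines a translation invariant certainty equivalent on $[-1,1]^S$ for which \eqref{rec} holds.
\end{claim}

\begin{proof}[Proof of Claim \ref{c2}]
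Regard $\xi\in[-1,1]^S$ also as the function $(s,\omega)\mapsto\xi(s)$ on $\Omega$. For $x\in X$, let $f_{x,\xi}$ be a plan that gives $x$ at date $0$ and, if the first shock is $s$, a fixed lottery of utility $(1-\beta)\xi(s)$ at every later date. Summing the geometric series and using \eqref{VU}, we get
$$
U(f_{x,\xi})=u(x)+\beta\xi\qquad\text{and}\qquad V\circ f_{x,\xi}^1=\xi.
$$
The case $u(x)=0$ shows that $\beta\xi\in U(\HH)$. So $I_{+1}(\xi)=I_0(\beta\xi)/\beta$ is defined, and it is monotone, normalized, and translation invariant because $I_0$ is.

Given $h\in\HH$, let $\xi=V\circ h^1$ and $f=f_{h_0,\xi}$. By \eqref{ids} and \eqref{Vshift}, $V(h^s)=u(h_0)+\beta\xi(s)=V(f^s)$ for every $s$. Applying SIDC in both directions gives $h\sim f$. Hence, by Claim~\ref{c1},
\[
V(h)=V(f)=I_0\big(u(h_0)+\beta\xi\big)=u(h_0)+\beta I_{+1}(\xi).\qedhere
\]
\end{proof}

\noindent$[(ii)\Rightarrow(i)]$. Axioms WO and C hold because $V$ is a continuous representation. Since $(x,h)^{s,1}=h$ and $I_{+1}$ is normalized, \eqref{rec} gives \eqref{Vshift}, and hence S and \eqref{VU}. By \eqref{VU}, preferences on $\DD$ are represented by the additive, affine function $U$ with $u$ nonconstant, which gives TS, IDP, and NT. Axiom M follows from \eqref{VU} and the monotonicity of $I_0$. For SIDC, let $h_0=g_0$ and $h^s\succsim g^s$ for all $s$. Then $V\circ h^1\geq V\circ g^1$ by \eqref{ids} and \eqref{Vshift}, so $V(h)\geq V(g)$ by \eqref{rec} and the monotonicity of $I_{+1}$.

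\medskip
\noindent[\textit{Generalized rectangularity}]. Take any representations as in (ii). We have just seen that they satisfy \eqref{Vshift} and \eqref{VU}. For $h\in\HH$, choose $d\in\DD$ with $U(d)=V(h)$. Then $h\sim d$, so $I_0(U(h))=I_0(U(d))=V(h)$. Thus $I_0\circ U=V$.

Neither side of \eqref{gr} involves $h_0$, so we may assume $u(h_0)=0$. The left side is then $V(h)$. By \eqref{ids} and \eqref{Vshift}, the argument of $I_{+1}$ is $s\mapsto V(h^s)/\beta=V(h^{s,1})$. So \eqref{gr} is exactly \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Lemma~\ref{lem}, the construction of $I_0$, and Claim~\ref{c1} use only the six listed axioms. Axiom TS follows from \eqref{VU}.
\end{proof}

\end{document}
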